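# Second-order logic in automorphism groups of free algebras: all varieties of groups, and a dichotomy for arbitrary varieties

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All varieties are finitary and nontrivial. For a variety $\mathbf V$ and an infinite cardinal $\kappa$, let $G_\kappa(\mathbf V)$ be the automorphism group of the $\mathbf V$-free algebra of rank $\kappa$. Let
$$\mathfrak S_\kappa=(\kappa,\mathcal P(\kappa^2),\in)$$
be the full second-order structure on $\kappa$. Relations of higher arity are coded in it by a pairing function, so its first-order theory amounts to the full second-order theory $\mathrm{Th}_2(\kappa)$ of the set $\kappa$.

### Previous results

Shelah [S2] interpreted $\mathrm{Th}_2(\kappa)$ in the theory of the endomorphism monoid of any free algebra of large rank $\kappa$. He asked for which varieties the automorphism group is equally strong ([S2]; [S3, Problem 3.14]). The variety of sets is not one of them [S1], and in [S3, §3] he introduced a class of "Aut-decomposable" varieties that behave like sets.

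The positive results known to me concern particular varieties.

- Tolstykh [T1] proved that for the variety of all groups, $\mathrm{Th}(G_\kappa)$ and $\mathrm{Th}_2(\kappa)$ are mutually interpretable, uniformly in $\kappa$.
- He also interpreted $\mathrm{Th}_2(\kappa)$ for vector spaces over division rings [T2], for the varieties of all nilpotent groups of class at most $c$, where $c\ge2$ [T3], and for the variety of all abelian groups [T4].
- Bunina and Mikhalev [BM] treated free modules over several classes of rings containing $1/2$ and having no nontrivial central idempotents. Like [T2], their work also recovers information about the ring.

### New results

**Theorem A.** There is a single computable map $\chi\mapsto\chi^*$, from second-order sentences of the empty language to first-order sentences of group theory, such that
$$\kappa\models\chi\iff G_\kappa(\mathbf V)\models\chi^*$$
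for every infinite $\kappa$ and **every** nontrivial variety of groups $\mathbf V$.

The same map works for the variety of right modules over any nonzero ring $R$ with finitely many central idempotents, provided $\kappa\ge|R|$.

**Corollary.** If $\mathbf V,\mathbf W$ are varieties of groups and $G_\kappa(\mathbf V)\equiv G_\lambda(\mathbf W)$, then $\mathrm{Th}_2(\kappa)=\mathrm{Th}_2(\lambda)$. If the set of laws of $\mathbf V$ is definable in second-order arithmetic, then $\mathrm{Th}(G_\kappa(\mathbf V))$ and $\mathrm{Th}_2(\kappa)$ are mutually interpretable, uniformly in $\kappa$.

Thus the main theorem of [T1] holds for free solvable groups, free Burnside groups, and the free groups of every finitely based variety.

For arbitrary varieties we find the exact dividing line. Write $F(X)$ for the free algebra on $X$. A **shear** is an automorphism $\theta$ of $F(\{r\}\sqcup Z)$, with $Z$ countably infinite, such that
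$$\theta(r)=r,\qquad \theta(F(Z))\not\subseteq F(Z).$$
Every variety with group operations among its terms has the shear $z\mapsto zr$. This includes varieties of rings, Lie algebras and modules, and Boolean algebras.

**Theorem B.** Let $\mathbf V$ be any variety, in a language $L$. Put $\mu=|L|+\aleph_0$ and $\nu=\mu^{\aleph_0}$.

1. If $\mathbf V$ has a shear, then $G_\kappa(\mathbf V)$ interprets $\mathfrak S_\kappa$ with parameters for every $\kappa\ge\mu$. The formulas depend on neither $\mathbf V$ nor $\kappa$.
2. If $\mathbf V$ has no shear and $\kappa^\nu<2^\kappa$, then $G_\kappa(\mathbf V)$ does not interpret $\mathfrak S_\kappa$, even with parameters. For such $\mathbf V$ there are also arbitrarily large $\kappa,\lambda$ with $G_\kappa(\mathbf V)\equiv G_\lambda(\mathbf V)$ and $\mathrm{Th}_2(\kappa)\ne\mathrm{Th}_2(\lambda)$.

So $G_\kappa(\mathbf V)$ interprets $\mathfrak S_\kappa$ with parameters for all large $\kappa$ if and only if $\mathbf V$ has a shear. This settles the version of Shelah's problem in which parameters are allowed. For the parameter-free version, a shear is necessary by Theorem B, and Theorem A settles all varieties of groups. I do not remove the parameters for an arbitrary variety with a shear.

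The last theorem strengthens the conclusion of [T1] even for absolutely free groups.

**Theorem C.** Let $F$ be a centreless relatively free group of infinite rank $\kappa$, whose exponent is infinite or a prime power. For example, $F$ may be free, or free solvable and nonabelian. Then $\operatorname{Aut}F$ is bi-interpretable with $\mathfrak S_\kappa$, with parameters. Moreover, in $\operatorname{Aut}F$ every formula with quantifiers over relations of size at most $\kappa$ is equivalent to a first-order formula, without additional parameters.

### Tools and credits

Besides elementary universal algebra and set theory, we use two published results.

- **[VPH]** Every set $P$ carries a binary relation $E$ such that the identity is the only map $u:P\to P$ with $(u\times u)(E)\subseteq E$.
- **[Si]** Any countable set of self-maps of an infinite set lies in a semigroup generated by two self-maps.

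The use of rigid systems of functions and of decomposition terms (Shelah's "beautiful terms") comes from [S2]. Our proof of the rigidity lemma avoids the stationary sets used there. Coding functions by automorphisms such as $z\mapsto zf(z)$, and elements by inner automorphisms, follows [T1]. Theorem B(2) develops the ideas of [S1] and [S3, §3]; the main new content of Theorem B is part (1).

## 2. Preliminaries

Maps compose from right to left, and $[g,h]=ghg^{-1}h^{-1}$. A map between sets of generators is identified with the homomorphism it induces. In particular $\operatorname{Sym}(X)\le\operatorname{Aut}F(X)$.

**Definable** means definable with parameters, by a formula that is independent of the variety, the rank and all other choices. Only the parameters may vary.

For infinite $X$ and $w\in F(X)$, let $\operatorname{supp}w$ be the finite set of generators on which $w$ depends. Thus, for nonempty $Y\subseteq X$, we have $w\in F(Y)$ if and only if $\operatorname{supp}w\subseteq Y$. For $f:X\to X$,
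$$\operatorname{supp}(fw)\subseteq f(\operatorname{supp}w),\quad\text{with equality if $f$ is injective on }\operatorname{supp}w.\tag{1}$$

Let $|X|=\kappa$ and $G=\operatorname{Aut}F(X)$. A *moiety* is a set $Y\subseteq X$ with $|Y|=|X\setminus Y|=\kappa$. Let $G_Y$ be the group of automorphisms of $F(Y)$, extended by the identity on $X\setminus Y$.

**Lemma 1.** For every moiety $Y$, the subgroup $G_Y$ is definable.

*Proof.* Write $X=Y\times\mathbb Z$, identifying $Y$ with $Y\times\{0\}$. Choose two permutations supported on $\mathbb Z_{\ge0}$ that generate a group containing all its finitary permutations. Choose two more for $\mathbb Z_{<0}$. Let these four permutations act on the second coordinate, and let $C$ be their centralizer in $G$.

If $g\in C$, then the finite set $\operatorname{supp}g(y,n)$ is invariant under those finitary permutations of the two halves that fix $n$. So it lies in $Y\times\{n\}$. The same holds for $g^{-1}$. Hence $C$ consists exactly of the automorphisms that act by some $\alpha\in\operatorname{Aut}F(Y)$ on every layer $n\ge0$, and by some $\alpha'$ on every layer $n<0$.

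Let $s(y,n)=(y,n+1)$. Then $[g,s]$ acts as $\alpha\alpha'^{-1}$ on layer $0$ and trivially elsewhere. Thus $G_Y=\{[g,s]:g\in C\}$. ∎

For an endomorphism $\psi$ of $F(J)$, let $\psi^{(1)}$ and $\psi^{(2)}$ be the endomorphisms of $F(J\times J)$ that apply $\psi$ in the first and second coordinate. Explicitly, if $\psi(j)=t(b_1,\dots,b_m)$, then
$$\psi^{(1)}(j,i)=t((b_1,i),\dots,(b_m,i)),\qquad \psi^{(2)}(i,j)=t((i,b_1),\dots,(i,b_m)).$$

**Lemma 2 (rigidity).** For every infinite set $J$ there are $f_1,f_2:J\to J$ such that, in any variety, every endomorphism of $F(J\times J)$ commuting with $f_1^{(1)}$ and $f_2^{(1)}$ has the form $\psi^{(2)}$.

*Proof.* Let $S$ assign a finite subset $S(i)\subseteq I$ to each element $i$ of a set $I$. Call $S$ *compatible* with $f:I\to I$ if $S(fi)\subseteq f(S(i))$ for all $i$, with equality whenever $f$ is injective on $S(i)$.

Call $I$ *good* if it has a countable family of self-maps such that every $S$ compatible with all of them satisfies $S(i)\subseteq\{i\}$ for all $i$. We show that every infinite set is good. Note that if $S$ is compatible with a retraction onto $P\subseteq I$, then $S(i)\subseteq P$ for $i\in P$.

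*Step 1. An infinite set $P$ with $|P|^{\aleph_0}=|P|$ is good.*

Choose a bijection $(p_n)_{n<\omega}:P\to P^\omega$, and a bijection $\langle\cdot,\cdot\rangle:P^2\to P$ with inverse $(q_1,q_2)$. Take $E$ as in [VPH], and let $q_3$ be a retraction onto $\{\langle a,b\rangle:(a,b)\in E\}$. Our family consists of the maps $p_n$, $q_1$, $q_2$ and
$$q_k^+:\langle a,b\rangle\mapsto\langle q_ka,b\rangle\qquad(k=1,2,3).$$

Let $S$ be compatible with these. The sizes $|S(a)|$ are bounded. Otherwise some $a$ has $|S(p_na)|\ge n$ for all $n$, although $|S(p_na)|\le|S(a)|$. Choose $b$ with $|S(b)|$ maximal.

For every $a$ we have $S(b)\subseteq q_2(S\langle a,b\rangle)$. By maximality, $q_2$ maps $S\langle a,b\rangle$ bijectively onto $S(b)$. So there are maps $u_c:P\to P$ with
$$S\langle a,b\rangle=\{\langle u_c(a),c\rangle:c\in S(b)\}.$$
Each $q_k^+$ is injective on this set, so $u_cq_k=q_ku_c$. The cases $k=1,2$ give $u_c\langle a,a'\rangle=\langle u_ca,u_ca'\rangle$. The case $k=3$ then shows that $u_c$ preserves $E$. Hence $u_c=\mathrm{id}$, and $S(a)\subseteq q_1(S\langle a,b\rangle)\subseteq\{a\}$.

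*Step 2. A countable disjoint union of nonempty good sets is good.*

Use retractions onto the pieces, together with arbitrary extensions of their families. Singletons are good, so countably infinite sets are good.

*Step 3. If $A$ is good and $K\subseteq\mathcal P(A)$ is infinite, then $A\times K$ is good.*

Use the maps $f\times\mathrm{id}$, where $f$ is in the family for $A$ or is one fixed constant map. Add retractions onto $\{(a,k):a\in k\}$ and onto its complement.

Let $S$ be compatible with these. For fixed $k$, the assignment $a\mapsto\mathrm{pr}_AS(a,k)$ is compatible with the family for $A$. Hence $S(a,k)\subseteq\{a\}\times K$. The constant map now gives $S(a,k)=\{a\}\times T(k)$, with $T(k)$ independent of $a$. If $k'\in T(k)$, the two retractions give $a\in k\Leftrightarrow a\in k'$ for all $a$. So $k'=k$.

*Step 4. Every infinite cardinal $\kappa$ is good.*

By Step 3 it suffices to find a good $A$ with $|A|\le\kappa\le2^{|A|}$. Steps 1 and 2 provide one if $\kappa^{\aleph_0}=\kappa$ or $\kappa\le2^{\aleph_0}$.

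Otherwise let $\lambda\le\kappa$ be least with $\lambda^{\aleph_0}>\kappa$. Then $\lambda$ is uncountable. Its cofinality is $\omega$, since otherwise $\lambda^{\aleph_0}\le\sum_{\alpha<\lambda}|\alpha|^{\aleph_0}\le\kappa$. Choose infinite cardinals $\lambda_n<\lambda$ with supremum $\lambda$, and let $A$ be a disjoint union of sets of sizes $\lambda_n^{\aleph_0}$. This set is good, and $\lambda\le|A|\le\kappa<\lambda^{\aleph_0}\le2^{|A|}$.

*Conclusion.* Add a constant map to a family witnessing that $J$ is good. By [Si], choose $f_1,f_2$ generating a semigroup that contains this family. Let $\varphi$ commute with $f_1^{(1)},f_2^{(1)}$. By (1), for fixed $j$ the assignment $i\mapsto\mathrm{pr}_1\operatorname{supp}\varphi(i,j)$ is compatible with the family. So $\varphi(i,j)\in F(\{i\}\times J)$. The constant map shows that the same term gives $\varphi(i,j)$ for all $i$. ∎

## 3. Proof of Theorem B(1)

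Assume that $\mathbf V$ has a shear and $\kappa\ge\mu$. Fix a set $J$ of size $\kappa$ and a point $0\in J$, and put $Y=J\times J$.

### 3.1. Coding endomorphisms

Let $\theta$ be an automorphism of $F(\{r\}\sqcup Z)$ fixing $r$. Let $v\in F(B)$, where $B$ is disjoint from $Z$. Define $\theta_v$ on $F(B\sqcup Z)$ by fixing $B$ and sending $z$ to $\theta(z)$ with $v$ substituted for $r$. This is an automorphism, with inverse $(\theta^{-1})_v$.

The condition $\theta_v=\theta_w$ says that certain identities hold in $\mathbf V$. It is therefore preserved by substitutions in $v$ and $w$.

**Lemma 3.** There is such a $\theta$, with $1\le|Z|\le\kappa$, and a nontrivial subvariety $\overline{\mathbf V}\subseteq\mathbf V$ such that, for $v,w\in F(Y)$,
$$\theta_v=\theta_w\iff \overline{\mathbf V}\models v=w.$$

*Proof.* Let $\theta^0$ be a shear on $\{r\}\sqcup Z_0$, and let $U$ be a new countably infinite set. Let $Z$ be the disjoint union of $U$ and of one copy $Z_p$ of $Z_0$ for each $p=p(r)\in F(\{r\}\sqcup U)$. Let $\theta$ fix $\{r\}\cup U$ and act on $Z_p$ as $\theta^0_p$.

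Write $v\sim w$ for $\theta_v=\theta_w$. This means that $\theta^0_{p(v)}=\theta^0_{p(w)}$ for all $p$. It is an equivalence relation preserved by substitutions.

It is also a congruence. Suppose $v\sim w$, and let $o$ be a basic operation and $a_2,\dots,a_n\in F(Y)$. Given $p$, apply the hypothesis to $p(o(r,u_2,\dots,u_n))$, with fresh $u_k\in U$, and then substitute $a_k$ for $u_k$. This gives $o(v,a_2,\dots,a_n)\sim o(w,a_2,\dots,a_n)$. The other argument places are treated in the same way.

So $\sim$ is a fully invariant congruence and defines a subvariety. Taking $p=r$ shows that distinct generators are inequivalent, so the subvariety is nontrivial. ∎

Bars denote passage to $\overline{\mathbf V}$, and are omitted on maps between sets of generators. Take $X=Y\sqcup W$, where $W=Y\times Z$. Both $Y$ and $W$ are moieties.

For $f\in\operatorname{End}F(Y)$, let $\Theta_f\in G$ fix $Y$ and act on each block $\{y\}\times Z$ as $\theta_{f(y)}$. For $h\in\operatorname{End}F(Y)$, let $\hat h$ be its extension by the identity on $W$. Lemma 3 and evaluation on generators give
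$$\Theta_f=\Theta_h\iff\bar f=\bar h,\qquad\qquad \hat h\,\Theta_f=\Theta_{hf}\,\hat h.\tag{2}$$
In particular, $\alpha\Theta_f\alpha^{-1}=\Theta_{\alpha f}$ for $\alpha\in G_Y$. Therefore
$$\text{for fixed $f$, the relation }\ \bar\alpha\bar f=\bar\alpha'\bar f\ \text{ on }G_Y\times G_Y\text{ is definable.}\tag{3}$$

**Lemma 4.** For $e_1,\dots,e_n\in\operatorname{End}F(Y)$ there is a definable subgroup $C(e_1,\dots,e_n)\le G_Y$ with these two properties:

- it contains every permutation of $Y$ commuting with all the $e_k$;
- for each $\alpha$ in it, $\bar\alpha$ commutes with all the $\bar e_k$.

*Proof.* Take the set of $\alpha\in G_Y$ for which there is $\beta\in G_W$ such that $\alpha\beta$ commutes with $\Theta_{\mathrm{id}},\Theta_{e_1},\dots,\Theta_{e_n}$. This is a subgroup, because $G_Y$ and $G_W$ commute. The condition on $\alpha\beta$ says that
$$\Theta_{\alpha f}=\beta^{-1}\Theta_f\beta\qquad\text{for }f\in\{\mathrm{id},e_1,\dots,e_n\}.$$

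If $\alpha$ is a permutation, put $\beta(y,z)=(\alpha y,z)$. Then $\beta^{-1}\Theta_f\beta=\Theta_{f\alpha}$, which proves the first property.

For the second, let $f=e_k$. Since $\hat f$ commutes with $G_W$, (2) gives
$$\Theta_{f\alpha}\hat f=\hat f\Theta_\alpha=\hat f\beta^{-1}\Theta_{\mathrm{id}}\beta=\beta^{-1}\Theta_f\beta\hat f=\Theta_{\alpha f}\hat f.$$
Evaluating on $W$ gives $\Theta_{f\alpha}=\Theta_{\alpha f}$. Hence $\bar f\bar\alpha=\bar\alpha\bar f$. ∎

### 3.2. A definable group mapping onto $\operatorname{Sym}(J)$

An $m$-ary term $t$ is a *decomposition term* of a variety if every algebra $A$ in the variety satisfies:

- (D1) $t:A^m\to A$ is a homomorphism;
- (D2) $t(x,\dots,x)=x$;
- (D3) $t(t(x_{11},\dots,x_{1m}),\dots,t(x_{m1},\dots,x_{mm}))=t(x_{11},x_{22},\dots,x_{mm})$.

The next fact is standard.

**Lemma 5.** On a subdirectly irreducible algebra, every decomposition term is a projection.

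*Proof.* Write $a\equiv_k b$ if replacing $a$ by $b$ in the $k$-th argument never changes the value of $t$. This is an equivalence relation. By (D2) and (D3), $t(a_1,\dots,a_m)\equiv_k a_k$. It follows that $a\equiv_kb$ if and only if $t(a,\dots,b,\dots,a)=a$, with $b$ in place $k$. By (D1), $\equiv_k$ is a congruence.

If $a\equiv_kb$ for all $k$, then $a=t(a,\dots,a)=t(b,\dots,b)=b$. By subdirect irreducibility, some $\equiv_k$ is equality. Then $t$ is the $k$-th projection. ∎

Choose $e\in\operatorname{End}F(J)$ mapping $J$ onto $F(J)$, which is possible since $\kappa\ge\mu$. With $f_1,f_2$ from Lemma 2, put
$$C=C(f_1^{(1)},f_2^{(1)},e^{(1)}).$$
This group contains $\sigma^{(2)}$ for every $\sigma\in\operatorname{Sym}(J)$. By Lemma 2 applied to $\overline{\mathbf V}$, each $\alpha\in C$ satisfies $\bar\alpha=\psi_\alpha^{(2)}$ for some $\psi_\alpha$. The map $\alpha\mapsto\psi_\alpha$ is a homomorphism $C\to\operatorname{Aut}\bar F(J)$.

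Write $\psi_\alpha(j)=t(b_1,\dots,b_m)$ with distinct $b_k$. Evaluate $\bar\alpha\bar e^{(1)}=\bar e^{(1)}\bar\alpha$ at $(i,j)$. The result is the identity saying that the operations $t$ and $e(i)$ commute. Every term occurs as some $e(i)$, so $t$ satisfies (D1) in $\overline{\mathbf V}$.

Consequently $\psi_\alpha^{(2)}$ commutes with $\psi^{(1)}$ for every $\psi\in\operatorname{End}\bar F(J)$. So $\alpha\mapsto\psi_\alpha^{(2)}\psi_\alpha^{(1)}$ is a homomorphism as well. With $\delta(j)=(j,j)$, the set
$$N=\{\alpha\in C:\ \psi_\alpha^{(2)}\psi_\alpha^{(1)}\delta=\delta\psi_\alpha\}$$
is therefore a subgroup. It contains every $\sigma^{(2)}$.

The group $N$ is definable. Let $\iota(i,j)=(j,i)$ and $c(i,j)=(0,j)$, and choose $d\in\operatorname{Sym}(Y)$ with $d(0,j)=(j,j)$ for all $j$. The equation defining $N$ is $(\bar\alpha\iota\bar\alpha\iota d)c=(d\bar\alpha)c$, so (3) applies.

For $\alpha\in N$, the defining equation evaluated at $j$ is exactly (D3) for $t$. Substituting $b_v$ for $x_{uv}$ gives $t(w,\dots,w)=w$, where $w=\psi_\alpha(j)$. Since $w$ belongs to a basis of $\bar F(J)$, (D2) follows. So $t$ is a decomposition term of $\overline{\mathbf V}$.

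By Birkhoff's subdirect representation theorem, $\overline{\mathbf V}$ contains a nontrivial subdirectly irreducible algebra. Let $\tilde F(J)$ be the free algebra of the variety it generates. By Lemma 5, for $\alpha\in N$ the automorphisms of $\tilde F(J)$ induced by $\psi_\alpha^{\pm1}$ send generators to generators. We obtain a homomorphism
$$\pi:N\to\operatorname{Sym}(J),\qquad \pi(\sigma^{(2)})=\sigma.$$

**Lemma 6.** The subgroup $N_0=\{\alpha\in N:\pi(\alpha)(0)=0\}$ is definable.

*Proof.* Let $\Omega=\{\psi_\alpha(0):\alpha\in N_0\}$, a set of size at most $\kappa$. For each $w\in\Omega$ choose $\alpha_w\in N_0$ with $\psi_{\alpha_w}(0)=w$. After multiplying on the right by $(\pi(\alpha_w)^{-1})^{(2)}$, we may assume $\pi(\alpha_w)=1$.

Partition $J$ into sets $J_w$ $(w\in\Omega)$ of size $\kappa$, and choose bijections $b_w:J\to J_w$. Let $\eta\in G_Y$ act on each $F(J\times J_w)$ as the copy of $\alpha_w$ under $\mathrm{id}\times b_w$. Then $\bar\eta=\psi^{(2)}$, where $\psi b_w=b_w\psi_{\alpha_w}$. Moreover $\psi$ induces the identity on $\tilde F(J)$.

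We claim that, for $\alpha\in N$,
$$\alpha\in N_0\iff\exists\gamma\in N\quad \psi\psi_\gamma(0)=\psi_\gamma\psi_\alpha(0).$$
The implication from right to left follows by passing to $\tilde F(J)$. Conversely, let $\alpha\in N_0$ and $w=\psi_\alpha(0)$. Choose $\sigma\in\operatorname{Sym}(J)$ agreeing with $b_w$ on the finite set $\{0\}\cup\operatorname{supp}w$. Then $\psi\sigma(0)=b_w(w)=\sigma(w)$, so $\gamma=\sigma^{(2)}$ works.

The right side is definable by (3), applied to $\eta\gamma$, $\gamma\alpha$ and the constant map $Y\to\{(0,0)\}$. ∎

### 3.3. All relations on $J$

We have now interpreted $J=N/N_0$, together with an action of $N$ that induces all of $\operatorname{Sym}(J)$. Every subset of $J$ is a union of two fixed-point sets of permutations. So every subset of $J$ is definable.

Identify $J$ with $\kappa\times\kappa$, and put $h_1(a,b)=(a,a)$ and $h_2(a,b)=(b,b)$. By Lemma 4, the definable group $N\cap C(h_1^{(2)},h_2^{(2)})$ induces on $J$ exactly the centralizer of $h_1,h_2$. This centralizer is $\{\sigma\times\sigma:\sigma\in\operatorname{Sym}(\kappa)\}$. The graph of each $h_k$ is a union of two of its orbits on $J^2$, according to whether $a=b$. Thus $h_1$ and $h_2$ are definable.

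These maps identify $J$ with the square of its diagonal. So all binary relations on the diagonal are definable. Using a pairing function, so are all relations of any fixed arity on the diagonal, and hence on $J$. This interprets $\mathfrak S_\kappa$ with point sort $J$, and proves Theorem B(1). ∎

## 4. Groups and modules: coding arbitrary automorphisms

To remove the parameters, we must handle sets defined by *incorrect* parameters. For this we code arbitrary small relations on the whole group, modulo suitable normal subgroups.

In §§4–5, $\mathbf V$ and $\kappa$ are as in Theorem A, $F=F(X)$, and $G=\operatorname{Aut}F$. Call a variety *indecomposable* if all its decomposition terms are projections.

**Lemma 7.** We have $G=G_1\times\dots\times G_k$, where $G_i=G_\kappa(\mathbf V_i)$ and each $\mathbf V_i$ is an indecomposable variety as in Theorem A. A variety of groups of infinite or prime-power exponent is itself indecomposable.

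*Proof.* For modules, (D1)–(D3) say that $t=\sum x_ue_u$, where the $e_u$ are orthogonal central idempotents with sum $1$. So it suffices to write $R$ as a finite product of rings without nontrivial central idempotents.

For groups, let $n$ be the exponent, with $n=0$ if it is infinite. By (D1), $t=x_1^{e_1}\cdots x_m^{e_m}$, where the maps $\varepsilon_u:w\mapsto w^{e_u}$ are endomorphisms with pairwise commuting images. By (D2) and (D3), the $e_u$ are orthogonal idempotents of $\mathbb Z/n$ with sum $1$.

If $t$ is not a projection, at least two $e_u$ are nonzero. Then $n$ is neither $0$ nor a prime power, and $F$ is the direct product of the subgroups $\varepsilon_u(F)$. The images and kernels of the $\varepsilon_u$ are fully invariant. So $\operatorname{Aut}F$ is the product of the automorphism groups of the factors. Each nontrivial factor is relatively free of rank $\kappa$ and has smaller exponent. Induct on $n$. ∎

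In Lemmas 8–10, assume that $\mathbf V$ is indecomposable, and fix $x\in X$. In §3 we may take $Z=\{z\}$ and $\theta(z)=zr$, or $\theta(z)=z+r$ for modules. Then $\overline{\mathbf V}=\mathbf V$, and indecomposability gives
$$N=\{\sigma^{(2)}:\sigma\in\operatorname{Sym}(J)\}.$$

**Lemma 8.** For every moiety $Y'\subseteq X$, every map $J\to\operatorname{Sym}(Y')$ is definable.

*Proof.* The group $N$ acts faithfully on $J$. So a map $J\to N$ is specified by a ternary relation on $J$, and is definable.

Let $Y_0=\{0\}\times J$. Send $\gamma\in N$ to the unique $\alpha\in G_{Y_0}$ with $\alpha^{-1}\gamma\in G_{Y\setminus Y_0}$. This is a definable isomorphism $N\to\operatorname{Sym}(Y_0)$. Finally, conjugate by a permutation of $X$ taking $Y_0$ to $Y'$. ∎

**Lemma 9.** There is a definable map $u:J\to G$ such that $\{u(j)(x):j\in J\}$ is the whole orbit $Gx$.

*Proof.* Partition $X$ into moieties $X_0,X_1,X_2$ with $x\in X_0$. Partition $X_0$ into sets $B_w$ $(w\in Gx)$ of size $\kappa$. Choose bijections $b_w:X\to B_w$ and elements $g_w\in G$ with $g_w(x)=w$. Let $\eta\in G_{X_0}$ act on $F(B_w)$ as $b_wg_wb_w^{-1}$. Then $\eta(b_wx)=b_w(w)$.

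Choose $\sigma_w\in\operatorname{Sym}(X_0)$ with $\sigma_wx=b_wx$. Next choose $\sigma'_w\in\operatorname{Sym}(X_0\cup X_1)$ and $\sigma''_w\in\operatorname{Sym}(X_0\cup X_2)$ such that $\sigma''_w\sigma'_w$ agrees with $b_w^{-1}$ on the finite set $\operatorname{supp}b_w(w)$. To do so, let $\sigma'_w$ send each point to its target if that target lies in $X_0\cup X_1$, and to an unused point of $X_0$ otherwise. Then let $\sigma''_w$ move the latter points to their targets.

Now $\sigma''_w\sigma'_w\eta\sigma_w(x)=w$. Enumerate $Gx$ by $J$ and apply Lemma 8 three times. ∎

**Lemma 10.** There is a definable subgroup $H\le G$ that contains the stabilizer of $x$ and whose core $Q=\bigcap_{g\in G}gHg^{-1}$ is solvable. If $F$ is a centreless group, then $H$ equals the stabilizer and $Q=1$.

*Proof for groups.* The centre $\zeta F$ is fully invariant. Indeed, a central word commutes with a generator not occurring in it, and this commutation is a law. Let $n$ and $m$ be the exponents of $F$ and $F/\zeta F$, with $0$ standing for infinity.

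For each homomorphism $\ell:F\to\mathbb Z/n$ with $\ell(x)=0$, put
$$t_\ell(w)=w\,x^{m\ell(w)}.$$
Since $x^m$ is central, these maps are endomorphisms, and $t_\ell t_{\ell'}=t_{\ell+\ell'}$. So they form a subgroup $T\le G$. If $g(x)=x$, then $gt_\ell g^{-1}=t_{\ell g^{-1}}$.

We show that $T$ is definable. Split $X\setminus\{x\}$ into moieties $Y_1,Y_2$, and choose $y_1\in Y_2$ and $y_2\in Y_1$. Let $\ell_k$ be the exponent sum in $y_k$. The set
$$P_k=\{[\alpha,t_{\ell_k}]:\alpha\in G_{Y_k\cup\{y_k\}}\}$$
is definable and lies in $T$, since $[\alpha,t_{\ell_k}]=t_{\ell_k\alpha^{-1}-\ell_k}$. It contains every $t_\ell$ for which $\ell$ vanishes on $X\setminus Y_k$: take $\alpha^{-1}(y)=y\,y_k^{\ell(y)}$ for $y\in Y_k$. Hence $T=P_1P_2$.

Let $\tau$ be conjugation by $x$, and put
$$H=C_G(\tau)\cap N_G(T).$$
This group contains the stabilizer of $x$. Every $g\in H$ satisfies $g(x)\in x\,\zeta F$, which proves the assertion about centreless $F$. Every $g\in H$ also preserves $\langle x^m\rangle$, because this subgroup is generated by the elements $w^{-1}t(w)$ with $w\in F$ and $t\in T$.

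Thus $Q$ acts trivially on $F/\zeta F$, and so fixes $[F,F]$ pointwise. It also preserves $\langle y^m\rangle$ for every $y\in X$. Cyclic groups have abelian automorphism groups, so $[Q,Q]$ fixes
$$M=[F,F]\,\langle y^m:y\in X\rangle$$
pointwise.

If a central element has exponent sum $s$ in $y$, then killing the other generators gives $y^s\in\zeta F$, so $m\mid s$. Hence $\zeta F\le M$. Therefore $[Q,Q]$ acts trivially on both $\zeta F$ and $F/\zeta F$. It embeds in $\operatorname{Hom}(F,\zeta F)$ by $g\mapsto(w\mapsto w^{-1}g(w))$, and so is abelian.

*Proof for modules.* Use $t_\ell(w)=w+x\ell(w)$, where $\ell:F\to R$ is linear and $\ell(x)=0$. The same argument, with $\alpha^{-1}(y)=y+y_k\ell(y)$, shows that $T$ is definable. The group $H=N_G(T)$ contains the stabilizer of $x$ and preserves $xR$.

So each $g\in Q$ preserves $wR$ for all $w\in Gx$. Write $g(y)=yr_y$ for $y\in X$. Taking $w=y+y's$, with $y\ne y'$ and $s\in R$, gives $r_{y'}s=sr_y$. Thus $g$ is a central scalar, and $Q$ is abelian. ∎

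We return to the general case $G=G_1\times\dots\times G_k$.

**Proposition 11.** There is a fixed formula $\mathrm{Rel}(v,v';\bar z)$ with the following property. The group $G$ has normal subgroups $Q_1,\dots,Q_k$ such that:

1. $\bigcap_iQ_i$ is solvable, and $G_j\le Q_i$ whenever $j\ne i$;
2. for each $i$ and each $P\subseteq G^2$ with $|P|\le\kappa$, some instance of $\mathrm{Rel}$ defines $P\cdot(Q_i\times Q_i)$.

*Proof.* Fix $i$ and carry out the preceding constructions with parameters in $G_i$. The formula of Lemma 1 defines the same set in $G$ as in $G_i$, because the commutator with $s\in G_i$ removes the other coordinates. All later quantifiers range over sets built from these subgroups and the parameters.

So the same formulas define, in $G$, the set $J$ with all its relations, the maps of Lemmas 8 and 9, and $T$. The formula for $H$ defines $H_i=H\times\prod_{j\ne i}G_j$. Let $Q_i$ be the core of $H_i$. Then assertion 1 follows from Lemma 10.

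By Lemma 9, $u(J)$ meets every left coset of $H_i$. For $g\in G$ put
$$E_g=\{(a,b)\in J^2:u(b)^{-1}g\,u(a)\in H_i\}.$$
This relation is definable uniformly in $g$, and it records the action of $g$ on $G/H_i$. Hence $E_g=E_{g'}$ if and only if $gQ_i=g'Q_i$.

Let $P=\{(g_j,g'_j):j\in J\}$. The ternary relations $\{(j,a,b):(a,b)\in E_{g_j}\}$ and $\{(j,a,b):(a,b)\in E_{g'_j}\}$ on $J$ are definable. So
$$\exists j\in J\ \bigl(E_v=E_{g_j}\wedge E_{v'}=E_{g'_j}\bigr)$$
is a first-order condition, and it defines $P\cdot(Q_i\times Q_i)$. To allow $P=\varnothing$, add a conjunct $z=z'$ in two new parameters. ∎

## 5. Removing the parameters

### Proof of Theorem A

Let $\mathrm{Dom}(v;\bar p)$ be the fixed formula that defines the images of the maps in Lemma 8. For an arbitrary tuple $\bar p$ in $G$, call the set $D=\mathrm{Dom}(G;\bar p)$ **admissible** if $|D|\ge2$ and the following hold.

- (a) For each $d\in D$, some $b\in G$ commutes with all of $D\setminus\{d\}$ but not with $d$.
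- (b) Whenever $d\ne d'$ and $e\ne e'$ are in $D$, the element $e^{-1}e'$ is a commutator of two conjugates of $d^{-1}d'$.

Admissibility is a first-order condition on $\bar p$. Call a relation between two subsets of $G$ **coded** if it is the restriction to their product of an instance of $\mathrm{Rel}$, with arbitrary parameters.

*Claim 1. Every admissible $D$ has size at most $\kappa$.*

Given $d$, take $b$ as in (a) and $y\in X$ with $db(y)\ne bd(y)$. An automorphism agreeing with $d$ on the finite set $\{y\}\cup\operatorname{supp}b(y)$ also fails to commute with $b$. So this finite restriction determines $d$ within $D$. There are only $\kappa$ finite partial maps from $X$ to $F$.

*Claim 2. Every admissible $D$ maps injectively into some $G/Q_i$. Hence every binary relation on $D$ is coded.*

Fix $c=d^{-1}d'\ne1$ with $d,d'\in D$. By (b), the normal closure of $c$ is perfect. It therefore cannot lie in the solvable group $\bigcap_iQ_i$. Choose $i$ with $c\notin Q_i$.

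By (b) again, $c$ lies in the normal closure of $e^{-1}e'$ for all distinct $e,e'\in D$. So no such $e^{-1}e'$ lies in $Q_i$. The second assertion now follows from Claim 1 and Proposition 11.

*Claim 3. For each $i$, some admissible $D_i$ of size $\kappa$ maps injectively into $G/Q_i$.*

Work in $G_i$. Take a moiety $Y'$ and $y_0\in Y'$, and let $D_i$ be the set of transpositions $(y_0\ y)$ with $y\in Y'\setminus\{y_0\}$. By Lemma 8, it is defined by an instance of $\mathrm{Dom}$.

For (a), use $b=(y\ y')$ with $y'\notin Y'$. For (b), note that each $d^{-1}d'$ is a 3-cycle and that all 3-cycles are conjugate. The commutator of two 3-cycles with exactly one common point is again a 3-cycle.

Since $D_i\subseteq Q_j$ for $j\ne i$, Claim 2 shows that $D_i$ maps injectively into $G/Q_i$.

*Claim 4. An admissible $D$ has size $\kappa$ if and only if it satisfies the following first-order condition:*

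> (c) For every admissible $D'$ and every coded injection $f:D\to D'$, there is a coded injection $D'\to f(D)$.

If $|D|=\kappa$, such an injection exists by Claim 1. It is a relation on $D'$, so it is coded by Claim 2.

Suppose $|D|<\kappa$. Choose $i$ such that $D$ maps injectively into $G/Q_i$. The same is true of $D_i$, so by Proposition 11 any injection $f:D\to D_i$ is coded. There is no injection $D_i\to f(D)$, so (c) fails.

*The translation.* Given $\chi$, first rewrite it, equivalently over infinite sets, so that it uses only binary relation variables. Let $\chi^*$ say:

> There is $\bar p$ such that $D=\mathrm{Dom}(G;\bar p)$ is admissible and satisfies (c), and $\chi$ holds when individual variables range over $D$ and relation variables range over the coded relations on $D$.

By Claims 3 and 4, some admissible $D$ satisfies (c). By Claims 2 and 4, every such $D$, with its coded relations, is a copy of $\mathfrak S_\kappa$. None of the formulas depends on $\mathbf V$ or $\kappa$. ∎

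### Proof of the Corollary

The first assertion is immediate from Theorem A. For the second, only the routine reverse interpretation remains, as in [T1].

Second-order logic on an infinite set can describe a copy of arithmetic, finite sequences, and the evaluation of group words. Under the hypothesis on the laws, it can therefore say that an operation makes the set a $\mathbf V$-free group on a basis of full cardinality. It can then quantify over the automorphisms of that group. ∎

### Proof of Theorem C

By Lemmas 7 and 10, we have $k=1$ and $Q_1=1$, and $H$ is the stabilizer of $x$. So every binary relation on $G$ of size at most $\kappa$ is defined by an instance of $\mathrm{Rel}$.

By Claims 1 and 3, the nonempty $n$-ary relations on $G$ of size at most $\kappa$ are exactly the sets
$$\{(f_1(d),\dots,f_n(d)):d\in D\},$$
where $D$ is admissible and the $f_j:D\to G$ are coded functions. These conditions are first-order in the parameters involved. Thus quantifiers over such relations can be replaced by first-order quantifiers.

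For bi-interpretability, fix a bijection $\phi:F\to J$ and transport the multiplication of $F$ to $J$. With this operation as a parameter, $\mathfrak S_\kappa$ interprets $G$ as $\operatorname{Aut}(J,\cdot)$. We check that both composite interpretations are definably isomorphic to the identity.

The map $g\mapsto\phi g\phi^{-1}$ is definable in $G$. Indeed, the function $p(a)=\phi(u(a)(x))$ on $J$ is definable, like every function on $J$. The map $\phi g\phi^{-1}$ is the unique automorphism of $(J,\cdot)$ sending $p(a)$ to $p(b)$ for all $(a,b)\in E_g$.

In the other direction, a $J$-indexed family of representatives for $N/N_0$ is a family of permutations of $J$. So it is a single ternary relation in $\mathfrak S_\kappa$. With this parameter, the bijection between the original and the reinterpreted point sorts is definable. It extends definably to the relation sorts by extensionality. ∎

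## 6. Proof of Theorem B(2)

Assume that $\mathbf V$ has no shear, and let $\kappa>\nu$. This inequality is automatic when $\kappa^\nu<2^\kappa$.

### Countable blocks

Let $g\in G$ and $x\in X$. Close $\{x\}$ under $y\mapsto\operatorname{supp}g^{\pm1}(y)$. This gives a countable set $A$ with $gF(A)=F(A)$. Let $g_A$ agree with $g$ on $A$ and fix $X\setminus A$. Then $\theta=gg_A^{-1}$ fixes $A$ pointwise and agrees with $g$ on $X\setminus A$.

Suppose $x\in\operatorname{supp}g(y)$ for some $y\notin A$. Take a countably infinite set $B$ containing $x$ and $y$ and closed under the supports of $\theta^{\pm1}$. The restriction of $\theta$ to $F(B)$ is a shear, a contradiction. So each $x$ lies in $\operatorname{supp}g(y)$ for only countably many $y$.

For a tuple $(g_1,\dots,g_n)$, join each $y\in X$ to all elements of the sets $\operatorname{supp}g_k^{\pm1}(y)$. The components of this graph are countable; call them *blocks*. Each block $B$ generates an invariant subalgebra. Its *type* is the restriction of the tuple to $F(B)$, up to renaming $B$. The set $T_n$ of possible types has size at most $\nu$ and does not depend on $\kappa$.

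Let $M_n$ be the set of orbits of $\operatorname{Sym}(X)$ on $G^n$ under simultaneous conjugation. Counting the blocks of each type identifies $M_n$ with the set of cardinal-valued functions $m$ on $T_n$ such that $\sum_tm(t)=\kappa$. In particular,
$$|M_n|\le\kappa^\nu.$$

### No interpretation

Suppose that $G$ interprets $\mathfrak S_\kappa$ with parameters $\bar p$. Enlarge $\bar p$ by a code for a well-ordering of $\kappa$. Then every automorphism of $G$ fixing $\bar p$ acts trivially on the interpreted structure.

If $\bar a$ and $\bar b$ code different relations, the tuples $(\bar p,\bar a)$ and $(\bar p,\bar b)$ are therefore not conjugate. This gives $2^\kappa\le\kappa^\nu$, and proves the first assertion.

### Elementary equivalence

Let $\mathfrak M_\kappa$ be the many-sorted structure with sorts $M_n$ $(n\ge0)$, the maps $M_{n+1}\to M_n$ that forget the last coordinate, and a unary predicate for each word equation. By induction on formulas, $\mathrm{Th}(\mathfrak M_\kappa)$ determines $\mathrm{Th}(G_\kappa(\mathbf V))$.

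In terms of multiplicity functions, a predicate says that $m$ vanishes on a fixed set of types. A forgetful map sends $m$ to the function
$$s\mapsto\sum_tm(t)\,c(t,s),\tag{4}$$
where $c(t,s)\le\aleph_0$ counts the blocks of type $s$ into which a block of type $t$ splits. These data do not depend on $\kappa$.

Take an arbitrarily large cardinal $\xi$ with $\xi^\nu=\xi$, and a cardinal $\kappa>\xi$ with $\kappa=\aleph_\kappa$. There is a set $\mathcal A$ of cardinals at most $\kappa$, with $|\mathcal A|=\xi$, such that:

- $\mathcal A$ contains $\kappa$ and all cardinals at most $\aleph_\xi$;
- $\mathcal A$ is closed under suprema of subsets of size at most $\nu$;
- the $\mathcal A$-valued functions form an elementary substructure of $\mathfrak M_\kappa$.

To construct it, close in $\nu^+$ steps under these suprema and under the values of the multiplicity functions produced by Skolem functions. The size remains $\xi$, because each multiplicity function has at most $\nu$ values and $\xi^\nu=\xi$.

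The set $\mathcal A$ is order-isomorphic to the set of all cardinals at most $\lambda$, for some $\lambda=\aleph_\beta$ with $\xi<\beta<\xi^+$. The isomorphism fixes the cardinals at most $\nu$ and preserves suprema of at most $\nu$ elements. It therefore preserves the sums $\sum_t m(t)$ and (4): such a sum either involves only cardinals at most $\nu$, or equals the supremum of the $m(t)$ with nonzero coefficient.

So $\mathfrak M_\lambda$ is isomorphic to an elementary substructure of $\mathfrak M_\kappa$, and $G_\lambda(\mathbf V)\equiv G_\kappa(\mathbf V)$.

However, there are $\kappa$ infinite cardinals below $\kappa$, and only $\xi<\lambda$ infinite cardinals below $\lambda$. A second-order sentence expresses this difference: it says that some binary relation has infinite sections of pairwise different cardinalities. Hence $\mathrm{Th}_2(\kappa)\ne\mathrm{Th}_2(\lambda)$. ∎
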